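\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bfSigma}{\boldsymbol{\Sigma}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HC}{\mathrm{HC}}
\DeclareMathOperator{\powerset}{\mathcal{P}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\p}{p}

\begin{document}

\title[Generic Vop\v{e}nka cardinals and $\aleph_1$-Suslin sets]{A short proof of Wilson's theorem on generic Vop\v{e}nka cardinals and $\aleph_1$-Suslin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

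\begin{abstract}
Wilson proved that ZFC + (there is a generic Vop\v{e}nka cardinal), ZF + $(S_{\aleph_1} = \bfSigma^1_2)$ + $(\Theta = \aleph_2)$, and ZF + $(2^{\aleph_1} \not\le |S_{\aleph_1}|)$ are equiconsistent. We give a shorter and more elementary proof. For the upper bound we show that, in the appropriate Solovay model, an $\aleph_1$-Suslin set can be recovered from a real together with countably many points of its complement. For the lower bound, an induction on rigid relations replaces the use of $\omega$-Erd\H{o}s and virtual rank-into-rank cardinals.
\end{abstract}

\maketitle

\section{Introduction}

By a real we mean an element of $\omega^\omega$. If $T$ is a tree on $\omega \times \mu$ for an ordinal $\mu$, then $[T]$ denotes its set of infinite branches and $\p[T]$ the projection of $[T]$ to the first coordinate. The sets $[T]$ are exactly the closed subsets of $\omega^\omega \times \mu^\omega$. For $\mu = \omega_1$ their projections are the \emph{$\aleph_1$-Suslin} sets, which form the pointclass $S_{\aleph_1}$. Shoenfield's theorem says that $\bfSigma^1_2 \subseteq S_{\aleph_1}$ (see Kanamori \cite[Theorem 13.14]{Kan}).

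The axiom of choice gives an injection of $\powerset(\omega_1)$ into $S_{\aleph_1}$, in symbols $2^{\aleph_1} \le |S_{\aleph_1}|$. Wilson \cite{Wil} showed that this can fail in ZF, and he measured the strength of its failure by a local form of the generic Vop\v{e}nka principle of Bagaria, Gitman, and Schindler \cite{BGS}. As usual, a \emph{generic elementary embedding} between two structures is an elementary embedding that lies in some set-forcing extension of the universe.

\begin{definition}[ZFC]
Let $\kappa$ be an uncountable cardinal. A \emph{$\kappa$-antichain} is a sequence $(\M_\alpha : \alpha < \kappa)$ of structures of size less than $\kappa$, in a common first-order language of size less than $\kappa$, with no generic elementary embedding of $\M_\alpha$ into $\M_\beta$ for $\alpha \ne \beta$. We call $\kappa$ \emph{generic Vop\v{e}nka-like} if there is no $\kappa$-antichain, and \emph{generic Vop\v{e}nka} if it is also regular.
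\end{definition}

The terms of an antichain are necessarily distinct, so this agrees with the definition by sets of structures in \cite{Wil}. Passing to isomorphic copies, we always take the universes in a $\kappa$-antichain to be nonzero ordinals less than $\kappa$. If $\mu < \kappa \le 2^\mu$, then $\kappa$ different interpretations of $\mu$ unary predicates on a one-point set form a $\kappa$-antichain. Hence generic Vop\v{e}nka cardinals are inaccessible.

Our proof of Wilson's theorem rests on two propositions. The first was obtained in \cite{Wil} by showing that a singular generic Vop\v{e}nka-like cardinal is a limit of $\omega$-Erd\H{o}s cardinals, that these are limits of virtual rank-into-rank cardinals (Gitman and Schindler \cite{GS}), and that the latter are generic Vop\v{e}nka. We will derive it directly from the definition in Section~\ref{sec:rigid}.

\begin{proposition}[ZFC]\label{prop:least}
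The least generic Vop\v{e}nka-like cardinal, if there is one, is regular.
\end{proposition}

The second proposition isolates the one consequence of the large cardinal that is needed to bound the complexity of Suslin sets. It will be proved in Section \ref{sec:trees}.

\begin{definition}[ZF]
The \emph{inclusion principle} states that for every sequence $(T_\alpha : \alpha < \omega_1)$ in which each $T_\alpha$ is a tree on $\omega \times \mu$ for some countable ordinal $\mu$ (depending on $\alpha$), there are $\alpha < \beta < \omega_1$ with $\p[T_\alpha] \subseteq \p[T_\beta]$.
\end{definition}

\begin{proposition}[ZF + DC]\label{prop:trees}
Assume the inclusion principle. If $a$ is a real and $T \in L[a]$ is a tree on $\omega \times \omega_1$, then $\p[T]$ is $\bfSigma^1_2$.
\end{proposition}

We can now state the theorem, in which $\Theta$ is the least nonzero ordinal onto which the reals cannot be mapped.

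\begin{theorem}[{Wilson \cite[Theorem 1.8]{Wil}}]\label{thm:main}
If one of these three theories is consistent, then so are the other two:
\begin{enumerate}
\item\label{th:1} ZFC + there is a generic Vop\v{e}nka cardinal.
\item\label{th:2} ZF + $(S_{\aleph_1} = \bfSigma^1_2)$ + $(\Theta = \aleph_2)$.
\item\label{th:3} ZF + $(2^{\aleph_1} \not\le |S_{\aleph_1}|)$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec:main}. The Solovay model obtained from a generic Vop\v{e}nka cardinal of $L$ satisfies the inclusion principle, so it satisfies theory \ref{th:2} by Proposition \ref{prop:trees}. Theory \ref{th:2} implies theory \ref{th:3} by counting. Theory \ref{th:3} implies that $\omega_1$ is generic Vop\v{e}nka-like in $L$, so $L$ satisfies theory \ref{th:1} by Proposition \ref{prop:least}.

The main saving, apart from the new proof of Proposition \ref{prop:least}, is in the first of these steps. There Wilson shows that generic Vop\v{e}nka cardinals survive small forcing, using the characterization by weakly virtually $A$-extendible cardinals due to Gitman and Hamkins \cite{GH}. He then represents a Suslin set by the structures that embed generically into a level of $L[a]$, and computes the complexity of that family with an embedding game from \cite{BGS}. We need none of these three arguments, because we compare trees by inclusion of their projections, and a failure of inclusion is witnessed by a single real.

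\begin{remark}
Several ingredients are taken from \cite{Wil}: the choice of model, the counting argument, the inaccessibility argument above, the coding in Lemma \ref{lem:coding}, and the labeled structures in the last paragraph of Section \ref{sec:rigid}. The idea of generating an upward closed family by a small subfamily comes from the proof of \cite[Proposition 1.7]{Wil}. Brooke-Taylor \cite[Theorem 14]{BT} applies the ordinary Vop\v{e}nka property to structures built from forcing names, as we do in Lemma \ref{lem:inclusion}, and he uses a rigid relation to keep an index set fixed, as we do in Section \ref{sec:rigid}. Rigidity in all generic extensions was studied by Eklof and Shelah \cite{ES}. We do not recover the additional results of \cite{Wil} on $\omega$-Erd\H{o}s cardinals and hereditary sets of structures, which Theorem \ref{thm:main} does not require.
\end{remark}

\section{Generic Vop\v{e}nka-like cardinals and rigid relations}\label{sec:rigid}

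The background theory in this section is ZFC. A function $j$ \emph{preserves} a relation $R$ if $(\xi_1,\dots,\xi_n) \in R$ implies $(j(\xi_1),\dots,j(\xi_n)) \in R$. Call an infinite cardinal $\eta$ \emph{rigid} if there are countably many finitary relations on $\eta$ such that, in every generic extension, the only function $j : \eta \to \eta$ preserving all of them is the identity.

\begin{proof}[Proof of Proposition \ref{prop:least}]
Let $\kappa$ be the least generic Vop\v{e}nka-like cardinal. We first show by induction that every infinite cardinal $\eta < \kappa$ is rigid. For $\eta = \omega$ we use the unary relations $\{n\}$. If $\eta$ is uncountable, then there is an $\eta$-antichain $(\M_\alpha : \alpha < \eta)$. List the formulas of its language as $(\varphi_i : i < \mu)$, where $\mu < \eta$ is an infinite cardinal. Equip $\eta$ with the unary relation $\mu$, with relations witnessing that $\mu$ is rigid, and for each $n < \omega$ with the relation
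\[\Sat_n = \{(\alpha,i,\xi_1,\dots,\xi_n) : \xi_1,\dots,\xi_n \in \M_\alpha \text{ and } \M_\alpha \models \varphi_i[\xi_1,\dots,\xi_n]\}.\]
Suppose that $j : \eta \to \eta$ preserves these relations in some generic extension. Then $j$ maps $\mu$ into $\mu$, so it fixes every $i < \mu$. Preservation of the relations $\Sat_n$ now says that, for each $\alpha < \eta$, the function $j$ restricts to an elementary embedding of $\M_\alpha$ into $\M_{j(\alpha)}$. Since the structures form an antichain, $j(\alpha) = \alpha$. This completes the induction.

Now suppose that $\kappa$ is singular, and let $C \subseteq \kappa$ be a cofinal set of infinite cardinals with $|C| < \kappa$. Form a language containing a constant $c$ and, for each $\eta \in C$, a unary predicate $P_\eta$ and symbols for countably many relations witnessing that $\eta$ is rigid. This language has size less than $\kappa$. For $\eta \in C$ and $\beta < \eta$, let $\N_{\eta,\beta}$ be the structure with universe $\eta$ in which $c$ denotes $\beta$, the predicate $P_\eta$ holds everywhere, the other symbols associated with $\eta$ denote the witnessing relations, and all remaining relations are empty. If $j : \N_{\eta,\beta} \to \N_{\eta',\beta'}$ is a generic elementary embedding, then $\eta = \eta'$ because $j$ preserves $P_\eta$. By rigidity $j$ is the identity, so $\beta = \beta'$. Thus these $\kappa$ many structures form a $\kappa$-antichain, a contradiction.
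\end{proof}

\section{Suslin sets and the inclusion principle}\label{sec:trees}

The background theory in this section is ZF + DC. We use the standard fact that a set of reals is $\bfSigma^1_2$ if it is $\Sigma_1$-definable with parameters over the set $\HC$ of hereditarily countable sets (see Jech \cite[Lemma 25.25]{Jech}).

\begin{proof}[Proof of Proposition \ref{prop:trees}]
Let $A = \p[T]$, and let $\mathscr{T}$ be the set of all trees on $\omega \times \omega_1$ that belong to $L_{\omega_1}[a]$. Each of them is a tree on $\omega \times \mu$ for some countable $\mu$. By condensation, $\mathscr{T}$ contains the restriction of $T$ to $\omega \times \mu$ for every countable $\mu$. Every branch of $T$ is a branch of one of these restrictions, because $\omega_1$ is regular. Therefore
\[A = \bigcup \{\p[U] : U \in \mathscr{T} \text{ and } \p[U] \subseteq A\}.\]

We will find countably many reals that suffice to test the condition $\p[U] \subseteq A$. By recursion on $\beta$, for as long as possible, let $T_\beta$ be the $<_{L[a]}$-least $U \in \mathscr{T}$ such that
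\[\p[U] \not\subseteq A \quad\text{and}\quad \p[T_\alpha] \not\subseteq \p[U] \text{ for all } \alpha < \beta.\]
By the inclusion principle the recursion halts at a countable stage $\gamma$. Choose $y_\alpha \in \p[T_\alpha] \setminus A$ for each $\alpha < \gamma$, and let $D = \{y_\alpha : \alpha < \gamma\}$. If $U \in \mathscr{T}$ and $\p[U] \subseteq A$, then $\p[U]$ is disjoint from $D$. If instead $\p[U] \not\subseteq A$, then because the recursion halted, $\p[U]$ includes some $\p[T_\alpha]$ and so contains $y_\alpha$. Hence
\[A = \bigcup \{\p[U] : U \in \mathscr{T} \text{ and } \p[U] \cap D = \emptyset\}.\]

In other words, $x \in A$ if and only if $\HC$ contains an ordinal $\xi$, a tree $U \in L_\xi[a]$ on $\omega \times \xi$, a branch $(x,f)$ of $U$, and a family $(\rho_y : y \in D)$ in which $\rho_y$ is a rank function for the tree $\{t : (y \restriction |t|, t) \in U\}$. This is a $\Sigma_1$ definition over $\HC$ with parameters $a$ and $D$.
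\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We need three lemmas. The first is the familiar absoluteness of embeddability (compare \cite[Lemma 2.6]{BGS}), in the form in which we will use it.

\begin{lemma}[ZF]\label{lem:absolute}
Let $\M,\N \in L$ be structures for the same language whose universes are ordinals. The existence of a generic elementary embedding of $\M$ into $\N$ is absolute between $L$ and $V$. If $\M$ is countable in $V$, then it is equivalent to the existence of an elementary embedding in $V$.
\end{lemma}

\begin{proof}
Given an enumeration $(m_i : i < \omega)$ of $\M$, elementary embeddings correspond to branches through the tree of all finite sequences $t$ from $\N$ that have the same type as $(m_i : i < |t|)$. Wellfoundedness of a tree on an ordinal is absolute. So if $W \subseteq W'$ are transitive models of ZF containing both structures, and $\M$ is countable in $W$, then $W$ contains an elementary embedding whenever $W'$ does.

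Suppose that a generic extension $V[H]$ contains an embedding, and let $K \subseteq \Col(\omega,\M)$ be $V[H]$-generic. Taking $W' = V[H][K]$, we find an embedding in $L[K]$, and also in $V$ if $\M$ is countable there. Conversely, if some condition forces over $L$ that there is an embedding, then we obtain one by forcing below that condition over $V$.
\end{proof}

Next we recall the basic properties of Solovay's model (see Solovay \cite{Sol} or Kanamori \cite[Sections 10 and 11]{Kan}). Let $\kappa$ be inaccessible in $L$, let $G \subseteq \Col(\omega,\mathord{<}\kappa)$ be $L$-generic, and let $N = L(\mathbb{R})^{L[G]}$. Then:
\begin{itemize}
\item[(a)] $L[G]$ satisfies CH, $\aleph_1^{L[G]} = \kappa$, and $\aleph_2^{L[G]} = \kappa^{+L}$.
\item[(b)] $N$ satisfies ZF + DC and has the same reals, $\aleph_1$, and $\aleph_2$ as $L[G]$.
\item[(c)] Every set $X \in N$ with $X \subseteq L$ belongs to $L[G \cap \Col(\omega,\mathord{<}\delta)]$ for some $\delta < \kappa$, and hence to $L[a]$ for some real $a \in N$.
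\end{itemize}
Property (c) holds because $X$ is ordinal definable in $L[G]$ from a real, that real is added by a proper initial segment of the collapse, and the rest of the collapse is homogeneous.

\begin{lemma}\label{lem:inclusion}
If $\kappa$ is a generic Vop\v{e}nka cardinal in $L$, then $N$ satisfies the inclusion principle.
\end{lemma}

\begin{proof}
Let $(T_\alpha : \alpha < \kappa) \in N$ be a sequence as in the principle. By (c) there are a poset $\mathbb{P} = \Col(\omega,\mathord{<}\delta)$ with $\delta < \kappa$ and a $\mathbb{P}$-name $\dot X \in L$ whose value under $g = G \cap \mathbb{P}$ is $\{(\alpha,s,t) : (s,t) \in T_\alpha\}$. In $L$ the cardinal $\kappa$ is regular and $|\mathbb{P}| < \kappa$, so every function from $\kappa$ to $\kappa$ in $L[g]$ is bounded pointwise by one in $L$. We may therefore fix in $L$ a strictly increasing sequence $(\mu_\alpha : \alpha < \kappa)$ of nonzero ordinals below $\kappa$ such that $T_\alpha$ is a tree on $\omega \times \mu_\alpha$.

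In $L$, for each $q \in \mathbb{P}$ and each nonempty $s \in \omega^{<\omega}$, define
\[R^\alpha_{q,s} = \{t \in \mu_\alpha^{|s|} : q \Vdash (\alpha,s,t) \in \dot X\},\]
and let $\M_\alpha = (\mu_\alpha; \mathord{<}, R^\alpha_{q,s})_{q,s}$. These structures have a common language of size less than $\kappa$, and by hypothesis they do not form a $\kappa$-antichain in $L$. They are countable in $N$, so Lemma \ref{lem:absolute} gives $\alpha \ne \beta$ and an elementary embedding $j : \M_\alpha \to \M_\beta$ in $N$. Since $j$ is order preserving, $\mu_\alpha \le \mu_\beta$, and so $\alpha < \beta$.

Let $(x,f) \in [T_\alpha]$. For each $n > 0$ there is $q \in g$ with $f \restriction n \in R^\alpha_{q,x \restriction n}$. Then $(j \circ f) \restriction n \in R^\beta_{q,x \restriction n}$, so $(x \restriction n, (j \circ f) \restriction n) \in T_\beta$. Thus $(x, j \circ f) \in [T_\beta]$, which shows that $\p[T_\alpha] \subseteq \p[T_\beta]$.
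\end{proof}

The last lemma is Wilson's coding of structures by their theories \cite[Lemma 4.4]{Wil}. We give his proof, omitting the Skolem functions, which are not needed.

\begin{lemma}[ZF]\label{lem:coding}
Let $\kappa = \omega_1^V$. If $L$ has a $\kappa$-antichain, then $2^{\aleph_1} \le |S_{\aleph_1}|$.
\end{lemma}

\begin{proof}
Let $(\M_\alpha : \alpha < \kappa)$ be a $\kappa$-antichain in the sense of $L$, and let $\mu_\alpha < \kappa$ be the universe of $\M_\alpha$. The language is countable in $V$, so we may list its formulas in the variables $v_0,v_1,\dots$ as $(\varphi_n : n < \omega)$. For $f \in \mu_\alpha^\omega$ define $x_{\alpha,f} \in 2^\omega$ by setting $x_{\alpha,f}(n) = 1$ just when $\M_\alpha$ satisfies $\varphi_n$ under the assignment $v_i \mapsto f(i)$. For $X \subseteq \kappa$ let
\[A_X = \{x_{\alpha,f} : \alpha \in X \text{ and } f \in \mu_\alpha^\omega\}.\]
The set $\{\alpha^\frown f : \alpha \in X \text{ and } f \in \mu_\alpha^\omega\}$ is closed in $\kappa^\omega$. The map $\alpha^\frown f \mapsto x_{\alpha,f}$ is continuous on it, because a formula has finitely many free variables. The graph of this map is therefore closed, so its range $A_X$ is $\aleph_1$-Suslin.

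Suppose that $A_X \subseteq A_Y$ and $\alpha \in X$. Take a surjection $f : \omega \to \mu_\alpha$. Then $x_{\alpha,f} = x_{\beta,h}$ for some $\beta \in Y$ and $h \in \mu_\beta^\omega$, so $f(i) \mapsto h(i)$ is a well-defined elementary embedding of $\M_\alpha$ into $\M_\beta$. By Lemma \ref{lem:absolute} and the antichain property in $L$, we have $\alpha = \beta \in Y$. Thus $A_X \subseteq A_Y$ implies $X \subseteq Y$, and $X \mapsto A_X$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$\Con\eqref{th:1}$ implies $\Con\eqref{th:2}$: Let $\kappa$ be a generic Vop\v{e}nka cardinal. By Lemma \ref{lem:absolute} a $\kappa$-antichain of $L$ would be one of $V$, so $\kappa$ is generic Vop\v{e}nka, and in particular inaccessible, in $L$. Form the model $N$ as above. By (a) and (b), $N$ has no surjection from its reals onto its $\aleph_2$. Since ZF proves $\Theta \ge \aleph_2$, it satisfies $\Theta = \aleph_2$. By (c), every tree on $\omega \times \omega_1$ in $N$ is constructible from a real. Lemma \ref{lem:inclusion} and Proposition \ref{prop:trees} now give $S_{\aleph_1} \subseteq \bfSigma^1_2$ in $N$, and Shoenfield's theorem gives the reverse inclusion.

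\eqref{th:2} implies \eqref{th:3}: In ZF the reals map onto $\bfSigma^1_2$, by coding definitions, and $\powerset(\omega_1)$ maps onto $\omega_2$, by coding well-orderings. An injection of $\powerset(\omega_1)$ into $S_{\aleph_1} = \bfSigma^1_2$ would yield a surjection from $\bfSigma^1_2$ onto $\powerset(\omega_1)$. Composing the three surjections would map the reals onto $\omega_2$, contrary to $\Theta = \aleph_2$.

$\Con\eqref{th:3}$ implies $\Con\eqref{th:1}$: Under theory \ref{th:3}, Lemma \ref{lem:coding} shows that $\omega_1^V$ is generic Vop\v{e}nka-like in $L$. By Proposition \ref{prop:least} applied in $L$, that model has a generic Vop\v{e}nka cardinal.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGS} J.~Bagaria, V.~Gitman, and R.~Schindler, \emph{Generic Vop\v{e}nka's Principle, remarkable cardinals, and the weak Proper Forcing Axiom}, Arch. Math. Logic \textbf{56} (2017), 1--20.

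\bibitem{BT} A.~D. Brooke-Taylor, \emph{Indestructibility of Vop\v{e}nka's Principle}, Arch. Math. Logic \textbf{50} (2011), 515--529. Numbering as in arXiv:1003.4707.

\bibitem{ES} P.~C. Eklof and S.~Shelah, \emph{Absolutely rigid systems and absolutely indecomposable groups}, in Abelian Groups and Modules, Birkh\"auser, 1999. arXiv:math/0010264.

\bibitem{GH} V.~Gitman and J.~D. Hamkins, \emph{A model of the generic Vop\v{e}nka principle in which the ordinals are not Mahlo}, Arch. Math. Logic \textbf{58} (2019), 245--265.

\bibitem{GS} V.~Gitman and R.~Schindler, \emph{Virtual large cardinals}, Ann. Pure Appl. Logic \textbf{169} (2018), 1317--1334.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kan} A.~Kanamori, \emph{The Higher Infinite}, second edition, Springer, 2003.

\bibitem{Sol} R.~M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) \textbf{92} (1970), 1--56.

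\bibitem{Wil} T.~M. Wilson, \emph{Generic Vop\v{e}nka cardinals and models of ZF with few $\aleph_1$-Suslin sets}, Arch. Math. Logic \textbf{58} (2019), 841--856. Numbering as in arXiv:1807.02208.

\end{thebibliography}

\end{document}
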